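\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\andSep}{\quad\text{and}\quad}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ca}{C*-algebra}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}
\newtheorem{qst}[lma]{Question}

\title[Counting products of commutators]{Counting products of commutators in rings and C*-algebras}
\author{Claude}
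\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16U80, 46L05, 47B47. Secondary 16R40, 55R40.}

\begin{document}

\begin{abstract}
Gardella and Thiel proved that if a unital ring agrees with its commutator ideal, then for some $N$ all of its elements are sums of $N$ products of two commutators.
We determine the least such $N$ up to a factor of three: it lies between $d$ and $3d$, where $d$ is the least number of commutators that generate the ring as a left ideal.
If $d=1$, then $N\leq 2$, and this covers all unital Jiang-Su-stable \ca{s}.
Every positive integer occurs as the least $N$ of a simple, unital \ca.

Without assuming a unit, we prove that a ring is generated by its commutators as a ring exactly when it is spanned by products of two commutators, and that generation as an ideal is not enough.
For nonunital \ca{s}, we show that the number of summands is again uniformly bounded.
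These results answer three questions of Gardella and Thiel.
\end{abstract}

\maketitle

\section{Introduction}

Write $[x,y]:=xy-yx$ for elements $x,y$ of a ring $R$.
The commutators generate~$R$ as an ideal precisely when $R$ has no nonzero commutative quotient.
The main theorem of Gardella and Thiel in \cite{GT25} says that for a unital ring this has a strong consequence: there is $N\in\NN$ such that every element of $R$ has the form
\[
\sum_{j=1}^N [w_j,x_j][y_j,z_j].
\]
As in \cite{GT25}, the least such $N$ is denoted by $\xi(R)$.
It is the Waring constant of the polynomial $[w,x][y,z]$ on $R$.
Earlier, Robert \cite[Theorem~3.2]{Rob16} had obtained a version for unital \ca{s} in which single commutators are also allowed as summands.

The proof of \cite[Theorem~3.4]{GT25} uses maximal ideals and the Lie structure of prime rings to show that $1$ belongs to the ideal generated by $\big[[R,R],[R,R]^2\big]$.
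It bounds $\xi(R)$ by twelve times the length of an expression that witnesses this, but it does not relate that length to the data in the hypothesis.
Our first result does so, with a linear bound.
Let $\lambda(R)$ be the least $d$ such that
\[
1=\sum_{j=1}^d a_j[b_j,c_j]
\]
for some $a_j,b_j,c_j\in R$.
This is the obvious lower bound for $\xi(R)$, and it turns out to be correct up to a universal factor;
see Theorem~\ref{prp:Linear}.

\begin{thmIntro}
\label{thmA}
Let $R$ be a unital ring that is generated by its commutators as an ideal.
Then
\[
\lambda(R)\ \leq\ \xi(R)\ \leq\ 3\lambda(R),
\]
and $\xi(R)\leq 2$ if $\lambda(R)=1$.
In particular, if $1=\sum_{j=1}^m x_j[b_j,c_j]y_j$, then every element of $R$ is a sum of $6m$ products of two commutators.
\end{thmIntro}

The proof is short, uses no structure theory, and produces the summands by explicit formulas.
The bound for $\lambda(R)=1$ is optimal: it is attained by a matrix ring of Bre\v{s}ar, Gardella and Thiel \cite[Theorem~2.2]{BGT25}, and by the free skew fields, according to Klep and Vol\v{c}i\v{c} \cite[Corollary~5.3]{KV26}.
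We do not know whether the factor $3$ can be lowered to $2$ in general;
see Section~\ref{sec:Outlook}.

Theorem~\ref{thmA} improves several estimates from \cite{GT25}.
(Our references to that paper follow the numbering of its arXiv version.)
For a unital inclusion $S\subseteq R$, the inequality $\xi(R)\leq 15\xi(S)^3$ of \cite[Proposition~5.12]{GT25} becomes $\xi(R)\leq 3\xi(S)$.
The bound $6$ for unital $\mathcal{Z}$-stable \ca{s} from \cite[Theorem~6.4]{GT25} becomes $2$.
So does the bound~$3$ for rings that unitally contain a direct sum of matrix rings, which answers \cite[Question~5.16]{GT25}.

\medskip

In \cite[Question~5.3]{GT25} it is asked which values $\xi$ takes on unital rings, and on simple ones.
The simple case is raised again in the survey \cite{BM26}.
The invariant is known to be unbounded on unital \ca{s} \cite[Example~3.11]{Rob16}.
Bre\v{s}ar, Jang and Robert \cite{BJR25} showed that it is unbounded even on simple, unital \ca{s}, and that it equals $1$ on finite-dimensional, noncommutative simple algebras.
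These unboundedness results give lower estimates only.
We obtain matching upper and lower estimates, and thereby a complete answer;
see Theorem~\ref{prp:Values}.

\begin{thmIntro}
\label{thmB}
For every $N\geq 1$, there is a simple, separable, nuclear, unital \ca{} $A$ with $\lambda(A)=\xi(A)=N$.
\end{thmIntro}

Thus the first inequality of Theorem~\ref{thmA} is sharp for every value of $\lambda$, and the linear growth of the upper bound cannot be improved.

\medskip

We then remove the assumption of a unit.
For an element $a$ of the commutator ideal of an arbitrary ring, \cite[Theorem~3.5]{GT25} shows that an unspecified power of $a$ is a sum of products of two commutators.
Rings in which every proper ideal lies in a prime ideal are studied further in \cite{GLT24}.
The next result needs no hypothesis on the ring;
see Theorem~\ref{prp:Nonunital}.

\begin{thmIntro}
\label{thmC}
For every ring $R$, the following are equivalent:
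\begin{enumerate}
\item
The elements $[[a,b],c]$, for $a,b,c\in R$, generate $R$ as an ideal.
\item
The commutators generate $R$ as a ring.
\item
Every element of $R$ is a finite sum of products of two commutators.
\end{enumerate}
Moreover, in any ring, if $a$ lies in an ideal generated by $d$ commutators, then $a^{d+1}$ is a finite sum of products of two commutators.
\end{thmIntro}

Example~\ref{exa:Grassmann} shows that both parts are optimal: in~(1) one cannot use the elements $[a,b]$ instead, and the exponent $d+1$ cannot be lowered for any $d$.
For nonunital \ca{s}, generation by commutators as an ideal does imply~(3) by \cite[Theorem~4.1]{GT25}, and \cite[Question~4.3]{GT25} asks if the number of summands is bounded.
It is, also for many other Banach algebras;
see Corollary~\ref{prp:Banach}.

\begin{thmIntro}
\label{thmD}
Let $A$ be a \ca, or more generally a Banach algebra with a bounded one-sided approximate identity.
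If the commutators generate $A$ as an ideal (without taking the closure), then there is $N\in\NN$ such that every element of $A$ is a sum of $N$ products of two commutators.
\end{thmIntro}

Sections~\ref{sec:Linear} and~\ref{sec:Nonunital} rest on one observation: products of two commutators that \emph{share an entry} generate an ideal consisting of sums of products of two commutators.
In Section~\ref{sec:Values}, the upper estimate comes from a nonlinear open mapping theorem.
The lower estimate uses Euler classes and Villadsen's inductive limits \cite{Vil99}, as do \cite{RR13} and \cite{BJR25}.
To make the two estimates meet, we compute the Euler class on a projective bundle instead of on the base space.

\section{A linear bound for unital rings}
\label{sec:Linear}

In this section, we prove Theorem~\ref{thmA} and apply it to subrings, to rings containing matrix rings, and to $\mathcal{Z}$-stable \ca{s}.

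\medskip

Rings are associative and need not be unital; unital rings are assumed to be nonzero.
We put $\widetilde{R}:=R$ if $R$ is unital, and otherwise we let $\widetilde{R}:=\ZZ\oplus R$ be the unitization.
A commutator of two elements of $\widetilde{R}$ is also a commutator of two elements of $R$.
For $n\geq 1$, set
\[
\Sigma_n(R):=\Big\{\sum_{j=1}^n [w_j,x_j][y_j,z_j] \colon w_j,x_j,y_j,z_j\in R\Big\}.
\]
These sets increase with $n$, and their union is an additive subgroup, denoted by $[R,R]^2$.

\begin{dfn}
For a unital ring $R$, we let $\xi(R)$ be the least $n$ with $R=\Sigma_n(R)$, and we let $\lambda(R)$ be the least number of commutators that generate $R$ as a left ideal.
Either value is $\infty$ if no such number exists.
\end{dfn}

The starting point is the identity $x[b,c]=[xb,c]+[c,x]b$, which is standard in the theory of Lie ideals and also underlies \cite[Lemmas~3.2 and~3.3]{GT25}.
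The unwanted factor $b$ at its end is absorbed by any commutator that has $b$ as an entry.

\begin{lma}
\label{prp:Identities}
Let $R$ be a ring, let $b,c,c'\in R$, and let $x,y\in\widetilde{R}$.
Then
\[
x[b,c][b,c']\in\Sigma_2(R) \andSep x[b,c]y[b,c']\in\Sigma_3(R).
\]
\end{lma}
\begin{proof}
Multiply $x[b,c]=[xb,c]+[c,x]b$ on the right by $[b,c']$.
Since $b[b,c']=[b,bc']$, we get
\[
x[b,c][b,c']=[xb,c][b,c']+[c,x][b,bc'].
\]
This is the first statement.
The second follows from it, because
\[
x[b,c]y[b,c']=\big[x[b,c],y\big][b,c']+yx[b,c][b,c']. \qedhere
\]
\end{proof}

To use the lemma, we need an expression for $1$ in which each term contains some commutator twice.
Raising $1=\sum_{j=1}^d a_j[b_j,c_j]$ to the power $d+1$ would achieve this with $d^{d+1}$ terms.
The next lemma achieves it with $d$ terms.

\begin{lma}
\label{prp:Squares}
Let $R$ be a unital ring, and let $e_1,\ldots,e_d\in R$ satisfy $e_1+\ldots+e_d=1$.
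Define $g_1:=1$ and $g_{j+1}:=(1+g_je_j)g_j$ for $j=1,\ldots,d$.
Then
\[
R=R(g_1e_1)^2+\ldots+R(g_de_d)^2.
\]
\end{lma}
\begin{proof}
Set $f_j:=g_je_j$, and let $J$ be the left ideal $\sum_j Rf_j^2$.
We show by induction that
\[
g_{j+1}(1-e_1-\ldots-e_j)\in 1+J
\]
for $j=0,\ldots,d$.
This is trivial for $j=0$.
If it holds for $j-1$, then
\begin{align*}
g_{j+1}(1-e_1-\ldots-e_j)
&=(1+f_j)\big(g_j(1-e_1-\ldots-e_{j-1})-f_j\big)\\
&\in (1+f_j)(1-f_j)+J
=1-f_j^2+J
=1+J.
\end{align*}
For $j=d$ we obtain $0\in 1+J$, and so $J=R$.
\end{proof}

\begin{thm}
\label{prp:Linear}
Let $R$ be a unital ring.
Then:
\begin{enumerate}
\item
We have $\lambda(R)\leq\xi(R)\leq 3\lambda(R)$.
\item
If $\lambda(R)=1$, then $\xi(R)\leq 2$.
\item
If $1=\sum_{j=1}^m x_j[b_j,c_j]y_j$ in $R$, then $\lambda(R)\leq 2m$ and $\xi(R)\leq 6m$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)
If $1\in\Sigma_n(R)$, then the $n$ right-hand factors generate $R$ as a left ideal.
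Hence $\lambda(R)\leq\xi(R)$.
Conversely, assume that $1=\sum_{j=1}^d a_j[b_j,c_j]$, and apply Lemma~\ref{prp:Squares} to $e_j:=a_j[b_j,c_j]$.
It shows that every element of $R$ can be written as
\[
\sum_{j=1}^d r_j(g_je_j)^2=\sum_{j=1}^d (r_jg_ja_j)\,[b_j,c_j]\,(g_ja_j)\,[b_j,c_j]
\]
with $r_j\in R$.
Each summand belongs to $\Sigma_3(R)$ by Lemma~\ref{prp:Identities}, so $R=\Sigma_{3d}(R)$.

(2)
If $a[b,c]=1$, then $a^2[b,c]^2=1$.
Lemma~\ref{prp:Identities} gives $x=xa^2[b,c]^2\in\Sigma_2(R)$ for all $x\in R$.

(3)
This follows from~(1) and the identity $x[b,c]y=x\big[[b,c],y\big]+xy[b,c]$.
\end{proof}

A relation $1=\sum_j a_j[b_j,c_j]$ is preserved by unital homomorphisms.
This has the following consequences.

\begin{cor}
\label{prp:Subring}
If there is a unital ring homomorphism $S\to R$, then $\xi(R)\leq 3\lambda(S)\leq 3\xi(S)$.
\end{cor}

Recall that the dimension drop algebra $Z_{2,3}$ consists of the continuous functions $f\colon[0,1]\to M_2(\CC)\otimes M_3(\CC)$ with $f(0)\in M_2(\CC)\otimes 1$ and $f(1)\in 1\otimes M_3(\CC)$.

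\begin{cor}
\label{prp:Two}
We have $\xi(R)\leq 2$ in each of the following cases:
\begin{enumerate}
\item
$R$ is a unital ring with a unital subring $\bigoplus_{j=1}^m M_{n_j}(S_j)$, where the $S_j$ are unital rings and $n_j\geq 2$.
\item
$R$ is a unital \ca{} that receives a unital $\ast$-homomorphism from $Z_{2,3}$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{prp:Linear}(2), it suffices to find an invertible commutator in $R$.
In case~(1) there is one, since $M_n(\ZZ)$ contains an invertible commutator for each $n\geq 2$ by \cite[Lemma~5.14]{GT25}.

For~(2), let $U$ be the set of pairs $(b,c)$ in $M_2(\CC)\otimes M_3(\CC)$ with $\det[b,c]\neq 0$.
It contains a pair from $M_2(\CC)\otimes 1$ and a pair from $1\otimes M_3(\CC)$.
As the complement of the zero set of a polynomial on a complex vector space, $U$ is path-connected.
A path in $U$ from the first pair to the second is a pair of elements of $Z_{2,3}$ whose commutator is invertible.
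\end{proof}

The bound in case~(1) is optimal by \cite[Theorem~2.2]{BGT25}.
As explained in \cite[Section~6]{GT25}, case~(1) includes the unital \ca{s} of real rank zero without characters, while case~(2) includes the unital $\mathcal{Z}$-stable \ca{s} and the reduced \ca{s} of discrete groups with a nonabelian free subgroup.

\section{Nonunital rings and C*-algebras}
\label{sec:Nonunital}

In this section, we characterize the rings with $R=[R,R]^2$ (Theorem~\ref{prp:Nonunital}), and we obtain a uniform bound for a class of rings that contains all unital rings and all \ca{s} (Theorem~\ref{prp:Uniform}).

\medskip

For a ring $R$, let $Q(R)$ be the ideal generated by the products $[b,c][b,c']$ with $b,c,c'\in R$, and let $T(R)$ be the ideal generated by the elements $[[a,b],c]$ with $a,b,c\in R$.
The skew-symmetry used for part~(3) below is familiar from the polynomial identities of the Grassmann algebra;
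see \cite{KR73}.

\begin{lma}
\label{prp:Q}
Let $R$ be a ring.
Then:
\begin{enumerate}
\item
$Q(R)$ consists of the finite sums of elements $x[b,c]y[b,c']$ with $b,c,c'\in R$ and $x,y\in\widetilde{R}$.
Consequently, for every $q\in Q(R)$ there is $n$ with $\widetilde{R}q\subseteq\Sigma_n(R)$.
In particular, $Q(R)\subseteq[R,R]^2$.
\item
If $I$ is an ideal generated by $d$ commutators, then $I^{d+1}\subseteq Q(R)$.
\item
We have $T(R)^2\subseteq Q(R)$.
\end{enumerate}
\end{lma}
\begin{proof}
(1)
The sums in question form a left ideal $L$ that contains the generators of $Q(R)$.
The identity $[b,c]y=[b,cy]-c[b,y]$ shows that $L\subseteq Q(R)$.
The same identity, applied to $[b,c']z$ for $z\in R$, shows that $L$ is a right ideal.
Hence $L=Q(R)$.
If $q$ is a sum of $k$ elements of the stated form, then so is every element of $\widetilde{R}q$, and Lemma~\ref{prp:Identities} gives $\widetilde{R}q\subseteq\Sigma_{3k}(R)$.

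(2)
Let $u_1,\ldots,u_d$ be commutators that generate $I$.
Then $I^{d+1}$ is additively generated by products $x_0u_{j_1}x_1\cdots u_{j_{d+1}}x_{d+1}$ with $x_i\in\widetilde{R}$.
Some index is repeated, so such a product has a factor $u_jyu_j$ with $y\in\widetilde{R}$.
This factor lies in $Q(R)$ by~(1).

(3)
For $y\in\widetilde{R}$, consider the map
\[
\beta_y\colon R\times R\times R\times R\to R/Q(R), \qquad
\beta_y(a_1,a_2,a_3,a_4):=[a_1,a_2]y[a_3,a_4]+Q(R).
\]
It is additive in each variable.
It vanishes whenever two adjacent arguments agree, where for the middle pair we use~(1).
Therefore, permuting the arguments multiplies $\beta_y$ by the sign of the permutation.
In particular, $\beta_1(a_1,a_2,a_3,a_4)=\beta_1(a_3,a_4,a_1,a_2)$, which means that $[u,v]\in Q(R)$ for all commutators $u$ and $v$.
For such $u,v$ and for $a,c\in R$, we deduce that
\[
\beta_y(u,a,v,c)=-\beta_y(u,v,a,c)=0.
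\]
Thus $[u,a]y[v,c]\in Q(R)$, and these elements generate the ideal $T(R)^2$.
\end{proof}

\begin{thm}
\label{prp:Nonunital}
For every ring $R$, the following are equivalent:
\begin{enumerate}
\item
We have $R=T(R)$.
\item
The commutators generate $R$ as a ring.
\item
We have $R=[R,R]^2$.
\item
We have $R=Q(R)$.
\end{enumerate}
Moreover, whether or not these hold, $a^{d+1}\in[R,R]^2$ for every $a$ in an ideal generated by $d$ commutators.
\end{thm}
\begin{proof}
If~(1) holds, then $R=T(R)\subseteq R^2=T(R)^2\subseteq Q(R)$ by Lemma~\ref{prp:Q}(3), which gives~(4).
By Lemma~\ref{prp:Q}(1), (4) implies~(3), and~(3) trivially implies~(2).

Assume~(2).
The ring $R/T(R)$ is generated by its commutators, and these are central.
It is therefore commutative.
But then its generators are all zero, which proves~(1).

The last statement follows from parts~(1) and~(2) of Lemma~\ref{prp:Q}.
\end{proof}

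In contrast to the unital case, the above conditions are strictly stronger than generation by commutators as an ideal.

\begin{exa}
\label{exa:Grassmann}
Let $G$ be the nonunital Grassmann algebra over $\QQ$ on anticommuting generators $e_1,e_2,\ldots$, with its usual decomposition into even and odd parts.
Since odd elements anticommute, there is an endomorphism $\varphi$ of $G$ with
\[
\varphi(e_i)=e_{3i-2}e_{3i-1}e_{3i}=\tfrac12 e_{3i-2}[e_{3i-1},e_{3i}].
\]
It preserves parity, and it is injective because it sends distinct basis monomials to distinct basis monomials.
Let $R$ be the direct limit of $G\xrightarrow{\varphi}G\xrightarrow{\varphi}\cdots$.
Since $\varphi(G)$ lies in the commutator ideal of $G$, the commutators generate $R$ as an ideal.
On the other hand, $R$ inherits the grading, and all of its commutators are even.
Hence no element with nonzero odd part lies in the subring that they generate.

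Identify the first copy of $G$ with a subring of $R$.
Given $d\geq 1$, set
\[
w:=\sum_{j=1}^d[e_{2j-1},e_{2j}] \andSep a:=w+e_{2d+1}w.
\]
Then $a$ lies in an ideal generated by $d$ commutators, $w$ is central, and $w^d=2^d d!\,e_1\cdots e_{2d}$.
For $1\leq k\leq d$, the odd part of $a^k$ is $ke_{2d+1}w^k\neq 0$, so $a^k\notin[R,R]^2$.
Thus the exponent in Theorem~\ref{prp:Nonunital} is optimal, even among rings that agree with their commutator ideal.
\end{exa}

A mild finiteness condition rules out such examples and also forces a uniform bound.

\begin{thm}
\label{prp:Uniform}
Let $R$ be a ring in which every countable subset is contained in a finitely generated left ideal.
If the commutators generate $R$ as an ideal, then $R=\Sigma_N(R)$ for some $N\in\NN$.
\end{thm}
\begin{proof}
We first show that $R=Q(R)$.
Suppose not.
The commutator ideal lies in $R^2$, so $R=R^n$ for all $n\geq 1$.
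For each $n$, we can therefore choose $a_{n,1},\ldots,a_{n,n}\in R$ whose product is not in $Q(R)$.
All of these elements lie in one finitely generated left ideal.
Its generators lie in an ideal $I$ that is generated by finitely many commutators, say $d$.
Then $a_{d+1,1}\cdots a_{d+1,d+1}\in I^{d+1}\subseteq Q(R)$ by Lemma~\ref{prp:Q}(2), a contradiction.

Now suppose that for every $n$ there is $a_n\in R\setminus\Sigma_n(R)$.
Choose $q_1,\ldots,q_k\in R$ such that $\widetilde{R}q_1+\ldots+\widetilde{R}q_k$ contains every $a_n$.
Since $R=Q(R)$, Lemma~\ref{prp:Q}(1) shows that this left ideal is contained in $\Sigma_N(R)$ for some $N$.
This contradicts the choice of $a_N$.
\end{proof}

\begin{cor}
\label{prp:Banach}
Let $A$ be a Banach algebra with a bounded left or right approximate identity, for instance a \ca.
If the commutators generate $A$ as an ideal, then $A=\Sigma_N(A)$ for some $N\in\NN$.
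\end{cor}
\begin{proof}
After passing to the opposite algebra if necessary, $A$ has a bounded right approximate identity.
The Cohen--Hewitt factorization theorem, applied to the right module of null sequences in $A$, shows that for every null sequence $(x_n)_n$ there is $z\in A$ with $x_n\in Az$ for all $n$;
see \cite[\S 11]{BD73}.
By rescaling, every countable subset of $A$ lies in a left ideal of the form $Az$.
Hence Theorem~\ref{prp:Uniform} applies.
\end{proof}

\section{The values of the invariant for simple C*-algebras}
\label{sec:Values}

In this section, we prove Theorem~\ref{thmB}.
We first give an upper bound for $\xi$ that loses no constant factor (Proposition~\ref{prp:Upper}), then a lower bound for $\lambda$ (Proposition~\ref{prp:Lower}), and finally we construct simple \ca{s} for which the two agree.

\medskip

We will use Graves' theorem \cite{Gra50}: if $\Phi$ is a continuously differentiable map between Banach spaces whose derivative at a point $x$ is surjective, then the image of $\Phi$ contains a neighborhood of $\Phi(x)$.

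\begin{prp}
\label{prp:Upper}
Let $A$ be a unital \ca{} and let $N\geq 2$.
Let $p\in A$ be a projection, and let $(e_{jk})_{j,k=1,2}$ be matrix units in $A$ with $p+e_{11}+e_{22}=1$.
Assume that there are $z_1,\ldots,z_{4N-4}\in e_{11}Ap$ such that $\sum_l z_l^*z_l$ is invertible in $pAp$.
Then $\xi(A)\leq N$.
\end{prp}
\begin{proof}
We will write $0$ as a sum of $N$ products of two commutators in such a way that Graves' theorem applies.
We may assume that $\|z_l\|<1$ for all $l$.
Set
\[
q:=e_{11}+e_{22}, \qquad
D:=e_{11}Ae_{11}+e_{22}Ae_{22}, \qquad
O:=e_{11}Ae_{22}+e_{22}Ae_{11},
\]
so that $qAq=D+O$.

\smallskip
Step~1: \emph{The right-hand factors.}
Divide the $z_l$ into $N$ groups, of which the first two have two members and the others have four.
Define $s_i,t_i\in qAp$ from the $i$-th group as follows.
If $i\leq 2$ and the group is $(z,z')$, then
\[
s_i:=z\in e_{11}Ap \andSep t_i:=e_{21}z'\in e_{22}Ap.
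\]
If $i\geq 3$ and the group is $(z,z',z'',z''')$, then $s_i:=z+e_{21}z'$ and $t_i:=z''+e_{21}z'''$.
Put $r_i:=s_i^*s_i+t_i^*t_i$.
Then $\sum_i r_i=\sum_l z_l^*z_l$.
Since $(\sum_i r_i)^2\leq N\sum_i r_i^2$, the element $\sum_i r_i^2$ is invertible in $pAp$.

Let $\varepsilon_i:=1$ for $i\leq 2$ and $\varepsilon_i:=0$ for $i\geq 3$, and set
\[
b_i:=s_i+t_i^*+\varepsilon_ie_{21} \andSep c_i:=t_i-s_i^*+\varepsilon_ie_{12}.
\]
For $i\leq 2$, the products $e_{21}t_i$, $s_i^*e_{21}$, $t_i^*e_{12}$ and $e_{12}s_i$ vanish.
For all $i$ we thus get
\[
[b_i,c_i]=r_i+w_i, \quad\text{where}\quad
w_i:=\varepsilon_i(e_{22}-e_{11})-s_is_i^*-t_it_i^*\in qAq.
\]
For $i\leq 2$, the element $w_i=(e_{22}-t_it_i^*)-(e_{11}+s_is_i^*)$ is invertible in $D$, because $\|t_i\|<1$.

\smallskip
Step~2: \emph{The left-hand factors.}
Put $(\sigma_i,\tau_i):=(0,s_i+t_i)$ for $i\leq 2$, and $(\sigma_i,\tau_i):=(s_i,t_i)$ for $i\geq 3$.
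In both cases $r_i=\sigma_i^*\sigma_i+\tau_i^*\tau_i$.
Set
\[
h_i:=2p+\tau_i^*\tau_i+\tau_i^*+\sigma_i+e_{11}.
\]
Let $a\in pAp$.
For $y:=\tau_ia-a-a\sigma_i^*$ we have $ph_iyp=-2a$ and $pyh_ip=-2a-ar_i$, so
\begin{equation}
\label{eq:Corner}
p\,[h_i,\tau_ia-a-a\sigma_i^*]\,p=ar_i \qquad (i=1,\ldots,N).
\end{equation}
We also claim that
\begin{equation}
\label{eq:Range}
pAq+O\subseteq\{[h_i,y]\colon y\in A\} \qquad (i=1,2).
\end{equation}
Indeed, for $i\leq 2$ and $y\in pAq$ we have $[h_i,y]=(2p+r_i)y-ye_{11}$.
This map is left multiplication by $p+r_i$ on $pAe_{11}$ and by $2p+r_i$ on $pAe_{22}$, so it sends $pAq$ onto itself.
For $y\in O$ we have $[h_i,y]=[e_{11},y]+\tau_i^*y$.
Here $\tau_i^*y\in pAq$, and $y\mapsto[e_{11},y]$ sends $O$ onto itself.
This proves \eqref{eq:Range}.

Set $g:=e_{12}+e_{21}$, and let $w_2^{-1}$ denote the inverse in $D$.
Both $g$ and $gw_1w_2^{-1}$ lie in $O$.
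By \eqref{eq:Range}, there are $y_1,y_2\in A$ with
\[
[h_1,y_1]=g \andSep [h_2,y_2]=-gw_1w_2^{-1}.
\]
Put $y_i:=0$ for $i\geq 3$.
The continuous polynomial map
\[
\Phi\colon A^{3N}\to A, \qquad
\Phi\big((y_i',b_i',c_i')_{i=1}^N\big):=\sum_{i=1}^N[h_i,y_i'][b_i',c_i'],
\]
takes the value $gw_1-gw_1w_2^{-1}w_2=0$ at the point $(y_i,b_i,c_i)_{i=1}^N$.

\smallskip
Step~3: \emph{The derivative of $\Phi$ at this point is surjective.}
Its range $W$ is a linear subspace that contains
\[
[h_i,y](r_i+w_i), \qquad g[y,c_1], \andSep g[b_1,y]
\]
for all $y\in A$ and all $i$.
By \eqref{eq:Range}, $W$ contains $(pAq+O)w_1=pAq+O$.
Next,
\begin{align*}
g[y,c_1]&=g(ye_{12}+s_1^*y)=e_{21}ye_{12} && \text{for } y\in e_{11}Ae_{11},\\
g[b_1,y]&=g(t_1^*y-ye_{21})=-e_{12}ye_{21} && \text{for } y\in e_{22}Ae_{22}.
\end{align*}
Hence $D\subseteq W$, and so $qAq\subseteq W$.
Further,
\begin{align*}
g[b_1,y]&=g(e_{21}y-yt_1^*)\in y+qAq && \text{for } y\in e_{11}Ap,\\
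g[y,c_1]&=-g(e_{12}y+ys_1^*)\in -y+qAq && \text{for } y\in e_{22}Ap.
\end{align*}
Hence $qAp\subseteq W$.
We now know that $W$ contains $pAq+qAp+qAq$, and therefore $pWp\subseteq W$.
Since $p[h_i,y](r_i+w_i)p=p[h_i,y]p\,r_i$, it follows from \eqref{eq:Corner} that $ar_i^2\in W$ for all $a\in pAp$ and all $i$.
As $\sum_i r_i^2$ is invertible in $pAp$, we get $pAp\subseteq W$.
Thus $W=A$.

\smallskip
By Graves' theorem, $\Sigma_N(A)$ contains a neighborhood of $0$.
It is closed under multiplication by scalars, so it equals $A$.
\end{proof}

For a Hermitian vector bundle $E$ over a compact space, we write $\End(E)$ for the \ca{} of continuous bundle endomorphisms.
The trivial complex line bundle is denoted by $\theta$, and $e(F)$ is the Euler class, that is, the top Chern class, of a complex vector bundle $F$.
Cohomology has integer coefficients.
We use that $e(F\oplus F')=e(F)e(F')$, and that $e(F)=0$ if $F$ has a nowhere vanishing section.
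For these facts and for the cohomology of projective bundles, see \cite[Chapter~17]{Hus94}.

\begin{prp}
\label{prp:Lower}
Let $F$ be a Hermitian vector bundle of rank $k\geq 1$ over a compact manifold $X$, and set $E:=\theta\oplus F\oplus F$.
Let $d\geq 1$, and assume that $e(F)^{4d-2}\neq 0$.
Then any $2d$ elements of $\End(E)$ have a common eigenvector in some fiber.
In particular, $\lambda(\End(E))>d$.
\end{prp}
\begin{proof}
Let $\pi\colon P(E)\to X$ be the bundle of lines in $E$, let $S\subseteq\pi^*E$ be the tautological line bundle, and set $\eta:=c_1(S^*)$.
By the Leray--Hirsch theorem, $H^*(P(E))$ is a free $H^*(X)$-module with basis $1,\eta,\ldots,\eta^{2k}$.

Consider the bundle $V:=\Hom(S,\pi^*E/S)$, which has rank $2k$.
Each $b\in\End(E)$ defines a section of $V$, by restricting $b$ to a line and passing to the quotient by that line.
This section vanishes exactly at the $b$-invariant lines.
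For the first statement it is therefore enough to show that $e(V^{\oplus 2d})=e(V)^{2d}\neq 0$.

Set $F':=S^*\otimes\pi^*F$, and put
\[
\gamma:=c_k(F')=\sum_{j=0}^k \pi^*c_j(F)\,\eta^{k-j} \andSep \delta:=c_{k-1}(F').
\]
We have $\theta\oplus V\cong S^*\otimes\pi^*E\cong S^*\oplus F'\oplus F'$.
Comparing the Chern classes $c_{2k+1}$ and $c_{2k}$ of the two outer bundles gives
\[
0=\eta\gamma^2 \andSep e(V)=\gamma^2+2\eta\gamma\delta.
\]
It follows that $e(V)^2=\gamma^2(\gamma+2\eta\delta)^2=\gamma^4$.
Since $\gamma$ is congruent to $\pi^*e(F)$ modulo $\eta$, another use of $\eta\gamma^2=0$ gives
\[
e(V)^{2d}=\gamma^{4d-2}\gamma^2=\pi^*\big(e(F)^{4d-2}\big)\,\gamma^2.
\]
Now $\gamma^2$ is a monic polynomial in $\eta$ of degree $2k$.
So the coefficient of the basis element $\eta^{2k}$ in $e(V)^{2d}$ is $e(F)^{4d-2}$, which is nonzero.

Finally, a common eigenvector of $b_1,c_1,\ldots,b_d,c_d\in\End(E)$ is annihilated by every element $\sum_{j=1}^d a_j[b_j,c_j]$, so no such element equals $1$.
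\end{proof}

The inductive limit below is of the type introduced in \cite{Vil99} and used in \cite[Theorem~3.7]{BJR25}.
We double the point evaluations so that all bundles keep the shape $\theta\oplus F\oplus F$.

\begin{thm}
\label{prp:Values}
For every $N\geq 1$, there is a simple, separable, nuclear, unital \ca{} $A$ with $\lambda(A)=\xi(A)=N$.
\end{thm}
\begin{proof}
For $N=1$ take $A=M_2(\CC)$, in which every element is a product of two commutators;
see \cite[Example~5.5]{GT25}.
Let $N\geq 2$, and set $M:=4N-5$.

We construct finite products $X_n$ of complex projective spaces, each with a fixed metric, and Hermitian bundles $F_n$ over $X_n$ with
\begin{equation}
\label{eq:Euler}
e(F_n)^M\neq 0.
\end{equation}
We write $E_n:=\theta\oplus F_n\oplus F_n$ and $A_n:=\End(E_n)$.
To start, let $X_1:=\CP^M$, and let $F_1$ be the hyperplane line bundle.

Assume that $X_n$ and $F_n$ are given, and that $X_1,\ldots,X_n$ are factors of $X_n$.
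Choose a finite set $Y_n\subseteq X_n$ whose projection to $X_m$ is $\tfrac1n$-dense for each $m\leq n$.
Set $\kappa:=|Y_n|\rank(E_n)$ and $X_{n+1}:=X_n\times\CP^{M\kappa}$.
Let $\rho\colon X_{n+1}\to X_n$ be the projection, let $L$ be the pullback of the hyperplane bundle of the second factor, and put
\[
F_{n+1}:=\rho^*F_n\oplus L^{\oplus\kappa}.
\]
Then $e(F_{n+1})^M=\rho^*\big(e(F_n)^M\big)e(L)^{M\kappa}\neq 0$ by the K\"unneth formula.
By the choice of $\kappa$, we may identify
\[
E_{n+1}\cong\rho^*E_n\oplus\bigoplus_{y\in Y_n}(E_n)_y\otimes(L\oplus L).
\]
This yields a unital, injective $\ast$-homomorphism
\[
A_n\to A_{n+1}, \qquad f\mapsto\rho^*f\oplus\bigoplus_{y\in Y_n}f(y)\otimes 1.
\]
Let $A$ be the inductive limit, which is separable, nuclear and unital.
We regard the $A_n$ as subalgebras of $A$.

\smallskip
Claim~1: \emph{$A$ is simple.}
A nonzero closed ideal $I$ of $A$ contains a nonzero element $f$ of some $A_m$.
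There is an open ball in $X_m$ on which $f$ has no zeros, and for large $n$ some $y\in Y_n$ projects into this ball.
Then the image of $f$ in $A_n$ is nonzero at $y$, so its image in $A_{n+1}$ is nonzero in every fiber.
Such an element lies in no proper closed ideal of $A_{n+1}$, and hence $1\in I$.
Since $A$ is unital, it is also simple as a ring.

\smallskip
Claim~2: \emph{$\lambda(A)\geq N$.}
Suppose that $1=\sum_{j=1}^{N-1}a_j[b_j,c_j]$ in $A$.
Approximating the $a_j,b_j,c_j$, we find a sum of the same form in some $A_n$ that is invertible in $A_n$.
Then $\lambda(A_n)\leq N-1$.
Since $4(N-1)-2\leq M$, this contradicts \eqref{eq:Euler} and Proposition~\ref{prp:Lower}.

\smallskip
Claim~3: \emph{$\xi(A)\leq N$.}
Let $p\in A_1$ be the projection onto $\theta$, and let $e_{jk}\in A_1$ be the matrix units given by the two copies of $F_1$.
Then $e_{11}A_1p$ is the space of continuous sections of $F_1$.
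The homogeneous coordinates of $\CP^M$ are $M+1=4N-4$ sections $z_l$ without a common zero, so $\sum_l z_l^*z_l$ is invertible in $pA_1p\cong C(X_1)$.
Since the inclusion $A_1\subseteq A$ is unital, Proposition~\ref{prp:Upper} applies to $A$.

\smallskip
Together with $\lambda(A)\leq\xi(A)$, the claims prove the theorem.
\end{proof}

\begin{rmk}
Let $R$ be the algebraic direct sum over $N\geq 1$ of the algebras from Theorem~\ref{prp:Values}.
Then $R=[R,R]^2$, but $R\neq\Sigma_n(R)$ for all $n$.
So the conditions of Theorem~\ref{prp:Nonunital} alone do not give a uniform bound.
\end{rmk}

\section{Outlook}
\label{sec:Outlook}

Theorems~\ref{thmA} and~\ref{thmB} determine the order of growth of $\xi$ in terms of $\lambda$, but not the best constant.
Let $C$ be the least real number such that $\xi(R)\leq C\lambda(R)$ for all unital rings~$R$.
By Theorem~\ref{prp:Linear} and \cite[Theorem~2.2]{BGT25}, we have $2\leq C\leq 3$.

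\begin{qst}
Is $C=2$?
Is there a unital ring with $\xi(R)>\lambda(R)+1$?
\end{qst}

By Lemma~\ref{prp:Identities}, we have $\xi(R)\leq 2d$ whenever $R$ is generated as a left ideal by the squares of $d$ commutators.
The third summand in our proof is the cost of moving the factor $y$ out of $[b,c]y[b,c]$.

\end{document}
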